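# Two-sided estimates for the Bochner measure of spherical functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krötz, Kunze and Stanton showed that a unitary principal series spherical function, restricted to the split torus, is the Fourier transform of a density. We determine the size of this density for every semisimple group, uniformly in both variables and including the complementary series. On Kostant's polytope it is comparable to the Duistermaat–Heckman measure of a unit ball. Outside the polytope it decays at an exact exponential rate. The upper bound holds in the whole open non-unitary strip. We also prove the Fourier positivity conjecture of Björklund, Liu, Yu and Zhang for all closed subgroups of the split torus of a real group.

## 1. Introduction

Let $G=KAN$ be a connected noncompact semisimple linear Lie group. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the Cartan decomposition, $H:G\to\mathfrak a$ for the Iwasawa projection, $\Sigma$ for the restricted roots and $W$ for the Weyl group. Identify $\mathfrak a^*$ with $\mathfrak a$ by the Killing form, extended bilinearly to $\mathfrak a_{\mathbb C}$. Put
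$$n=\dim\mathfrak a,\qquad \kappa_\alpha=\tfrac12\dim\mathfrak g_\alpha,\qquad \rho=\sum_{\alpha>0}\kappa_\alpha\alpha .$$
The spherical functions are
$$\varphi_\lambda(g)=\int_K e^{\langle i\lambda-\rho,H(gk)\rangle}\,dk,\qquad \lambda\in\mathfrak a_{\mathbb C},$$
so real $\lambda$ gives the unitary principal series. We write $\varphi_\lambda(x)$ for $\varphi_\lambda(\exp x)$. If this function is integrable on $\mathfrak a$, its *Bochner density* is
$$m(\lambda,\nu)=(2\pi)^{-n}\int_{\mathfrak a}\varphi_\lambda(x)e^{-i\langle\nu,x\rangle}\,dx .$$
As in [KKS], let $2\Omega=\{y\in\mathfrak a:|\langle\alpha,y\rangle|<\pi\text{ for all }\alpha\in\Sigma\}$.

### Previous results

* Krötz, Kunze and Stanton [KKS, Theorem 4.1] expressed the Bochner density of a unitary principal series coefficient as an integral over $A$-orbits. In real rank one they extended this to non-unitary parameters (Theorem 5.1) and studied $m$ explicitly.
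* Krötz and Stanton [KS] extended $\varphi_\lambda$ holomorphically to $\mathfrak a+2i\Omega$, and Krötz and Opdam [KO] studied its boundary singularities. For fixed $\lambda$, such results control the decay of $m(\lambda,\cdot)$ from above and on average.
* Björklund, Liu, Yu and Zhang [BLYZ] proved that $m(\lambda,\nu)>0$ for real $\lambda$, over every local field. For special linear groups they proved $m(\lambda,\nu)\ge ce^{-C(|\lambda|+|\nu|)}$. They conjectured strict positivity for general $K$-bi-invariant positive definite functions, and left the complementary series to later work.
* For $\nu=0$, with a compactly supported cutoff in the integral, Michels [Mi] treated generic $\lambda$. Harris [Ha] obtained an upper bound uniform in $\lambda$ for the real special linear groups.

### New results

For $\xi\in\mathfrak a$ let $P_\xi=\operatorname{conv}(W\xi)$. Write $k\xi=\operatorname{Ad}(k)\xi$, and let $\operatorname{pr}:\mathfrak p\to\mathfrak a$ be the orthogonal projection. The Duistermaat–Heckman measure $D_\xi$ is the image of the Haar probability measure of $K$ under $k\mapsto\operatorname{pr}(k\xi)$. By Kostant's theorem [Ko], its support is $P_\xi$. With $B(\nu,r)$ the closed Euclidean ball, set
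$$V_\xi(\nu)=D_\xi(B(\nu,1)).$$
Besides the Euclidean norm $|\cdot|$, we use the norm
$$\|\eta\|=\sup_{y\in2\Omega}\langle\eta,y\rangle=\pi\min\Big\{\sum_\alpha|t_\alpha|:\ \eta=\sum_{\alpha\in\Sigma}t_\alpha\alpha\Big\},$$
whose unit ball is $\pi^{-1}\operatorname{conv}\Sigma$.

**Theorem 1.** *Let $0<\delta\le1$. There are positive constants $c,C,N_1$, depending only on $G$ and $\delta$, with the following property. Let $\lambda=\xi+i\tau$ with $\xi\in\mathfrak a$ and $\tau\in(1-\delta)P_\rho$. Given $\nu\in\mathfrak a$, let $\nu_*$ be any point of $P_\xi$ nearest to $\nu$ for $\|\cdot\|$, and put $d=\|\nu-\nu_*\|$.*

*(a) The function $\varphi_\lambda$ is integrable on $\mathfrak a$, and*
$$|m(\lambda,\nu)|\le C(1+d)^{N_1}e^{-d}\,V_\xi(\nu_*).$$
*In particular, $\int m(\lambda,\nu)e^{i\langle\nu,z\rangle}d\nu$ converges absolutely for $z\in\mathfrak a+2i\Omega$ and is the holomorphic extension of $\varphi_\lambda$.*

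*(b) If $\varphi_\lambda$ is positive definite on $G$, then*
$$m(\lambda,\nu)\ge c\,(1+d)^{-n}e^{-d}\,V_\xi(\nu_*).$$

In the positive definite case we therefore have
$$m(\lambda,\nu)\asymp V_\xi(\nu)\qquad\text{for all }\nu\in P_\xi ,$$
with no regularity assumption on $\xi$ or $\nu$. We will see that $V_\xi(\nu_*)\ge c(1+|\xi|)^{-N_0}$. So the exponential loss in $\lambda$ in [BLYZ] disappears, and
$$\lim_{t\to\infty}t^{-1}\log m(t\xi,t\nu)=-\operatorname{dist}_{\|\cdot\|}(\nu,P_\xi)\qquad(\xi,\nu\in\mathfrak a).$$

For simple $G$, the theorem covers the whole nontrivial spherical unitary dual. This is because of the following standard consequence of Cowling's $L^p$ theorem [Co] and the asymptotics of matrix coefficients [Kn, Ch. VIII].

> **(F)** If $G$ is simple, every nonconstant positive definite $\varphi_\lambda$ has $\operatorname{Im}\lambda\in(1-\delta)P_\rho$ for some $\delta>0$.

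The proof of Theorem 1 uses a geometric result which, to my knowledge, is also new.

**Theorem 2.** *There is $C=C(G)$ such that $D_\xi(B(\nu,2r))\le C\,D_\xi(B(\nu,r))$ for all $\xi\in\mathfrak a$, $\nu\in P_\xi$ and $r>0$.*

Finally, we prove the conjecture of [BLYZ] for real groups and subgroups of the split torus.

**Theorem 3.** *Let $\psi\ne0$ be a continuous, $K$-bi-invariant, positive definite function on $G$. Let $A'\subset A$ be a closed subgroup with $\psi|_{A'}\in L^1(A')$. Then the Fourier transform of $\psi|_{A'}$ is everywhere strictly positive.*

Section 2 proves Theorem 2. Sections 3 and 4 write $m$ as $D_\xi$ smeared by exponentially decaying kernels, which gives Theorem 1(a) and an averaged lower bound. Section 5 makes the lower bound pointwise by a Harnack inequality and proves Theorem 3. Section 6 discusses sharpness and extends [KKS, Theorem 5.1] to all ranks.

## 2. Proof of Theorem 2

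Constants in this section depend only on $G$.

By the Cartan–Helgason theorem [He, Ch. V], some positive multiple $\omega_i$ of the $i$-th fundamental weight of $\Sigma$ is the highest restricted weight of an irreducible finite-dimensional representation $E_i$ of $G$. The restricted weights of $E_i$ have convex hull $P_{\omega_i}$. Give $E_i$ an inner product for which $K$ acts unitarily and $\mathfrak p$ acts by self-adjoint operators. Fix a unit vector $v_i$ of weight $\omega_i$; it is fixed by $N$. Since weight spaces are orthogonal,
$$(Ykv_i,kv_i)=\langle Y,k\omega_i\rangle\qquad(Y\in\mathfrak p,\ k\in K).\tag{2.1}$$

Let $\xi=\sum\xi_i\omega_i$ with all $\xi_i>0$, and put $\mu(k)=\operatorname{pr}(k\xi)$. Then $P_\xi=\sum\xi_iP_{\omega_i}$, and this polytope has nonempty interior.

The next lemma is a uniform quantitative form of Kostant's theorem. Its proof combines the torus-orbit approach to convexity [At] with the classical bound for scaled projections of Dikin, Stewart and Todd (see [St]). Related continuity statements for the Schur–Horn map appear in [CL].

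**Lemma 2.1.** *For $k\in K$ and $\nu\in P_\xi$ there is $k'\in K$ with*
$$\mu(k')=\nu,\qquad\sum_i\xi_i|k'\omega_i-k\omega_i|^2\le C|\mu(k)-\nu| .$$

*Proof.* Since $K$ is compact, it suffices to treat a dense set of pairs $(k,\nu)$. Assume that $\nu$ is interior to $P_\xi$, and that each $kv_i$ has a nonzero component of every weight $w\omega_i$, $w\in W$. The second condition is dense, because each such component is an analytic function on the connected group $K$ and is not identically zero.

Let $a_{i\chi}$ be the squared norm of the weight $\chi$ component of $kv_i$, and let $\mathcal I=\{(i,\chi):a_{i\chi}>0\}$. For $x\in\mathfrak a$ and $(i,\chi)\in\mathcal I$ put
$$f(x)=\sum_i\xi_i\log|e^xkv_i|,\qquad q_{i\chi}(x)=\frac{\xi_i\,a_{i\chi}\,e^{2\langle\chi,x\rangle}}{|e^xkv_i|^2}.$$
If $k_x$ is the Iwasawa $K$-component of $e^xk$, then $k_xv_i=e^xkv_i/|e^xkv_i|$. By (2.1),
$$\mu(k_x)=\sum_{\mathcal I}q_{i\chi}(x)\chi=\nabla f(x).$$

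No nonzero linear form is constant on each of the sets $W\omega_i$. Hence the Hessian of $f$, a positive combination of covariance matrices, is positive definite. Moreover, $f$ differs from the support function of $P_\xi$ by a bounded function. It follows that $\nabla f$ is a diffeomorphism of $\mathfrak a$ onto the interior of $P_\xi$.

Put $\eta=\nu-\mu(k)$, and define $x(s)$ for $0\le s\le1$ by $\nabla f(x(s))=\mu(k)+s\eta$. Then $x(0)=0$. Let $L:\mathbb R^{\mathcal I}\to\mathfrak a\oplus\mathbb R^n$ be the matrix with columns $(\chi,e_i)$. It is surjective, by the same remark on linear forms. Along the path, with $Q=\operatorname{diag}(q_{i\chi})$, we have
$$L\dot q=(\eta,0),\qquad \dot q_{i\chi}/q_{i\chi}=2\langle\chi,\dot x\rangle+c_i$$
for some scalars $c_i(s)$. Thus $\dot q$ lies in the range of $QL^{\mathsf T}$, and
$$\dot q=QL^{\mathsf T}(LQL^{\mathsf T})^{-1}(\eta,0).$$
The Cauchy–Binet formula and Cramer's rule give
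$$QL^{\mathsf T}(LQL^{\mathsf T})^{-1}=\sum_J\frac{\det(L_J)^2\det Q_J}{\det(LQL^{\mathsf T})}\,L_J^{-1}.$$
Here $J$ runs over the sets of columns for which the submatrix $L_J$ is invertible, and $L_J^{-1}$ takes values in $\mathbb R^J\subset\mathbb R^{\mathcal I}$. The coefficients are positive and sum to one. Only finitely many matrices $L_J$ can occur, so $\sum|\dot q_{i\chi}|\le C|\eta|$.

Take $k'=k_{x(1)}$. The weight components of $k'v_i$ are positive multiples of those of $kv_i$. Using $(\sqrt a-\sqrt b)^2\le|a-b|$, we get
$$\sum_i\xi_i|k'v_i-kv_i|^2=\sum_{\mathcal I}\Big(\sqrt{q_{i\chi}(x(1))}-\sqrt{q_{i\chi}(0)}\Big)^2\le C|\eta|.$$
Finally, (2.1) gives $|k'\omega_i-k\omega_i|\le C|k'v_i-kv_i|$. ∎

Renumber so that $\xi_1\ge\dots\ge\xi_n$. Let $K_i\subset K$ be the common stabilizer of $\omega_1,\dots,\omega_{i-1}$, with Lie algebra $\mathfrak k_i$. For $X=(X_i)\in\mathfrak k_1\times\dots\times\mathfrak k_n$ set
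$$u(X)=\exp(X_1/\sqrt{\xi_1})\cdots\exp(X_n/\sqrt{\xi_n}).$$

**Lemma 2.2.**

*(i) We have $\sqrt{\xi_i}\,|u(X)\omega_i-\omega_i|\le C|X|$. The second derivatives of $X\mapsto\mu(ku(X))$ are bounded uniformly in $X$, $k$ and $\xi$.*

*(ii) If $g\in K$ and $\sqrt{\xi_i}\,|g\omega_i-\omega_i|\le s$ for all $i$, then $g\xi=u(X)\xi$ for some $X$ with $|X|\le Cs$.*

*Proof.* (i) The operators $e^{\operatorname{ad}Y}$, $Y\in\mathfrak k$, are orthogonal. By Duhamel's formula, their first and second derivatives in $Y$ are bounded on all of $\mathfrak k$. Only the first $i$ factors of $u(X)$ act on $\omega_i$. So each differentiation of $u(X)\omega_i$ produces a factor $\xi_j^{-1/2}$ with $j\le i$, and this is at most $\xi_i^{-1/2}$. Both claims follow.

(ii) Suppose we have found $X_1,\dots,X_{i-1}$, of norm at most $Cs$, such that
$$g_i=\exp(-X_{i-1}/\sqrt{\xi_{i-1}})\cdots\exp(-X_1/\sqrt{\xi_1})\,g\in K_i .$$
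Then $|g_i\omega_i-\omega_i|\le Cs/\sqrt{\xi_i}$.

The compact orbit $K_i\omega_i$ is connected, because $Z_K(\mathfrak a)$ meets every component of $K_i$. In its normal homogeneous metric, the geodesics from $\omega_i$ are orbits of one-parameter subgroups, and distance is comparable to Euclidean distance. Hence $g_i\omega_i=\exp(X_i/\sqrt{\xi_i})\omega_i$ for some $X_i\in\mathfrak k_i$ with $|X_i|\le Cs$. Then $g_{i+1}\in K_{i+1}$. After $n$ steps, $u(X)^{-1}g$ fixes every $\omega_i$. ∎

*Proof of Theorem 2.* First let $\xi$ be as above. Fix $\nu\in P_\xi$ and put $F_k(X)=\mu(ku(X))-\nu$. We claim that there are constants $R,C$ such that, for all $k\in K$,
$$\operatorname{vol}\{|X|\le1:|F_k(X)|\le6\}\le C\operatorname{vol}\{|X|\le R:|F_k(X)|\le1\}.\tag{2.2}$$

We may assume that the left-hand set contains a point $X^0$. Apply Lemma 2.1 to $ku(X^0)$ and use Lemma 2.2(i). This gives $k'$ with $\mu(k')=\nu$ and $\sqrt{\xi_i}\,|k'\omega_i-k\omega_i|\le C$ for all $i$. Lemma 2.2(ii), applied to $k^{-1}k'$, gives a zero $X^1$ of $F_k$ with $|X^1|\le R-1$ for a suitable constant $R$.

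Let $F'$ be the differential of $F_k$ at $X^1$. By Lemma 2.2(i),
$$|F_k(X^1+Y)-F'Y|\le C_2|Y|^2 .$$
Put $S=\{Y:|Y|\le1,\ |F'Y|\le1\}$. The left-hand set in (2.2) is contained in $X^1+(R+6+C_2R^2)S$. The right-hand set contains $X^1+(1+C_2)^{-1}S$. This proves (2.2).

Integrate (2.2) over $k$. Fubini's theorem and right invariance of Haar measure give $D_\xi(B(\nu,6))\le CD_\xi(B(\nu,1))$. Rescaling $\xi$ and $\nu$, we obtain $D_\xi(B(\nu,3r))\le CD_\xi(B(\nu,r/2))$ for all $r>0$.

A general $\xi$ may be taken dominant. Put $\xi'=\xi+\epsilon\sum\omega_i$, with $\epsilon>0$ so small that $|\xi'-\xi|\le r/2$. Then $P_\xi\subset P_{\xi'}$, and
$$D_\xi(B(\nu,2r))\le D_{\xi'}(B(\nu,3r))\le CD_{\xi'}(B(\nu,r/2))\le CD_\xi(B(\nu,r)).\qquad∎$$

Iterating Theorem 2 gives $N_0=N_0(G)$ with
$$D_\xi(B(\nu,sr))\le Cs^{N_0}D_\xi(B(\nu,r))\qquad(\nu\in P_\xi,\ r>0,\ s\ge1).\tag{2.3}$$
In particular, $V_\xi(\nu)\ge c(1+|\xi|)^{-N_0}$ on $P_\xi$.

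## 3. A path formula

Duistermaat [Du] wrote $\varphi_\lambda(x)$ as an integral with linear phase and an amplitude independent of $\lambda$. We need a formula of this kind with control of the amplitude on the whole tube $\mathcal T=\mathfrak a+2i\Omega$. We use a reflection chain on $W$, which appears for rational Dunkl kernels in [JJLW]. A positive Laplace representation in the trigonometric case was obtained by another method in [MS].

Take a Poisson process on $(0,1)\times\Sigma^+$ with intensity $\kappa_\alpha\,dt/t$. List its points as $(t_j,\alpha_j)$, with $1=t_0>t_1>t_2>\cdots$. Let $w_0$ be uniform on $W$ and independent of the process. For $j\ge1$ put
$$w_j=w_{j-1}s_{\alpha_j},\qquad\beta_j=w_{j-1}\alpha_j .$$
Let $w(t)=w_j$ for $t_{j+1}<t\le t_j$, and define
$$T=\int_0^1w(t)\,dt\in\operatorname{conv}W\subset\operatorname{End}\mathfrak a .$$
For $z\in\mathcal T$ set
$$g(u)=\frac{2u}{1-e^{-2u}},\qquad\Delta(z)=\prod_{\alpha>0}\Big(\frac{\langle\alpha,z\rangle}{\sinh\langle\alpha,z\rangle}\Big)^{\kappa_\alpha},\qquad\Phi(z)=\Delta(z)\prod_{j\ge1}g(t_j\langle\beta_j,z\rangle),$$
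where $g(0)=\Delta(0)=1$.

Put $\gamma=\sum_{\alpha>0}\kappa_\alpha$. For $z$ in a compact subset of $\mathcal T$, we have $|g(t_j\langle\beta_j,z\rangle)-1|\le Ct_j$. Also
$$\mathbb E\prod_{j\ge1}(1+Ct_j)=e^{C\gamma}.\tag{3.1}$$
So $\Phi$ is almost surely holomorphic on $\mathcal T$, and on compact subsets it is dominated by an integrable random variable.

**Lemma 3.1.** *For $\lambda\in\mathfrak a_{\mathbb C}$ and $x\in\mathfrak a$,*
$$\varphi_\lambda(x)=\mathbb E\big[e^{i\langle T\lambda,x\rangle}\Phi(x)\big].$$
*For $\xi\in\mathfrak a$, the law of $T\xi$ is $D_\xi$.*

*Proof.* We use Opdam's function for the root system $2\Sigma$ with multiplicities $\kappa_\alpha$ ([Op, §3]; see [HS, Part I, Ch. 5] for the identification with spherical functions). It is an analytic function $\mathsf G$ on $\mathfrak a$ with $\mathsf G(0)=1$ and $\varphi_\lambda(x)=|W|^{-1}\sum_w\mathsf G(w^{-1}x)$. For $h\in\mathfrak a$ it satisfies
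$$\partial_h\mathsf G(x)+\sum_{\alpha>0}\frac{2\kappa_\alpha\langle\alpha,h\rangle}{1-e^{-2\langle\alpha,x\rangle}}\big(\mathsf G(x)-\mathsf G(s_\alpha x)\big)=\langle i\lambda+\rho,h\rangle\mathsf G(x).$$
Put $f_w(t)=\mathsf G(tw^{-1}x)/\Delta(tx)$. Since $g(u)=u+u\coth u$, the equation in the radial direction becomes
$$f_w'=i\langle w\lambda,x\rangle f_w+\sum_{\alpha>0}\frac{\kappa_\alpha}{t}\Big(g(t\langle w\alpha,x\rangle)f_{ws_\alpha}-f_w\Big).$$
On $[s,1]$, with $s>0$, expand the solution by Duhamel's formula in the off-diagonal terms. The term of order $r$ is the contribution of the paths with $r$ jumps in $(s,1)$ to the expectation
$$f_w(1)=\mathbb E\Big[e^{i\int_s^1\langle w(t)\lambda,x\rangle dt}\,f_{w(s)}(s)\prod_{j\ge1:\ t_j>s}g(t_j\langle\beta_j,x\rangle)\ \Big|\ w_0=w\Big].$$
Let $s\to0$, using (3.1) and $f_w(0)=1$, and average over $w$. This proves the formula.

Now replace $(\lambda,x)$ by $(\xi/s,sx)$ and let $s\to0$. Since $s^{-1}H(e^{sx}k)\to\operatorname{pr}(k^{-1}x)$, we get
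$$\int_Ke^{i\langle k\xi,x\rangle}dk=\mathbb E\,e^{i\langle T\xi,x\rangle}.$$
This identifies the law of $T\xi$. ∎

To keep the factor $V_\xi$ in our estimates, we must bound $\Phi$ *conditionally on $T$*. For $l\ge0$ let $I_l=(2^{-l-1},2^{-l})$. Let $\mathcal F_l$ be the $\sigma$-algebra generated by the values of $w(\cdot)$ at the two ends of $I_l$ and by the occupation times $p_v=|\{t\in I_l:w(t)=v\}|$, $v\in W$.

**Lemma 3.2.** *Let $\ell=|W|^2$. Let $f:[\frac12,1]\to[0,M]$ be measurable, where $M\ge1$, and put $\Lambda=\int f$. Then, with $C=C(G)$, almost surely*
$$\mathbb E\Big[\prod_{t_j\in I_l}f(2^lt_j)\ \Big|\ \mathcal F_l\Big]\le CM^\ell e^{C\Lambda}.$$

*Proof.* By scale invariance take $l=0$. Fix the two endpoint values and the set $S$ of visited states. If $|S|=1$ there are no jumps, so assume $|S|>1$. On this event, let $\varrho(p)$ be the density of $p=(p_v)_{v\in S}$ on the simplex $\sum p_v=\frac12$. Let $\varrho_f(p)$ be the density after weighting by $\prod f(t_j)$. We must bound $\varrho_f/\varrho$.

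The successive states $(w_0,\dots,w_r)$ form a walk in the graph on $W$ with edges $\{v,vs_\alpha\}$. The joint density of a given walk and its ordered jump times lies between $C^{-r-1}$ and $C^{r+1}$. Let $h_0,\dots,h_r$ be the holding times in $I_0$, so that $p_v=\sum_{w_j=v}h_j$.

Choose a shortest subsequence $(w_j)_{j\in J}$ that is itself a walk with the same endpoints and the same vertex set $S$. Then $|J|\le\ell$. Indeed, cut this short walk just before each first visit to a vertex. No piece repeats a vertex, since otherwise a loop could be deleted.

For each $v\in S$, select one index $j\in J$ with $w_j=v$. Let $J_1$ be the set of unselected indices in $J$. Let $J_2=\{0,\dots,r\}\setminus J$ and $b=|J_2|$. As coordinates on the simplex of jump times, use $p$ (with one entry dropped), $(h_j)_{j\in J_1}$ and $(h_j)_{j\in J_2}$. This change of coordinates is affine, with linear part in $GL_r(\mathbb Z)$.

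Fix $p$ and $(h_j)_{j\in J_1}$. The affine map $(h_j)_{j\in J_2}\mapsto(t_1,\dots,t_r)$ is injective and has an integer matrix. Some $b\times b$ minor is therefore a nonzero integer. Use the corresponding $b$ jump times as integration variables, and bound $f$ by $M$ at the other $r-b<\ell$ jump times. Since the jump times are ordered,
$$\int\prod_{j=1}^r f(t_j)\prod_{j\in J_2}dh_j\le M^\ell\frac{\Lambda^b}{b!}.$$
Each $h_j$ with $j\in J_1$ lies in $[0,p_{w_j}]$. So the contribution of this walk to $\varrho_f(p)$ is at most
$$C^{r+1}M^\ell\frac{\Lambda^b}{b!}\prod_{j\in J_1}p_{w_j}.$$

For the short walk, the fibre over $p$ is a product of simplices. Its contribution alone shows that $\varrho(p)\ge c\prod_{j\in J_1}p_{w_j}$.

Finally $r<b+\ell$, so at most $C^{b+1}$ walks have a given value of $b$. Summing over all walks gives
$$\varrho_f(p)/\varrho(p)\le CM^\ell\sum_{b\ge0}(C\Lambda)^b/b! .\qquad∎$$

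Put $\rho^+(x)=\sum_{\alpha>0}\kappa_\alpha|\langle\alpha,x\rangle|$. This is the support function of $P_\rho$, and it is a norm on $\mathfrak a$.

**Proposition 3.3.** *For each $\sigma>0$ there are $C,N_2$, depending only on $G$ and $\sigma$, such that for $0<\epsilon\le1$, $x\in\mathfrak a$ and $y\in(1-\epsilon)\overline{2\Omega}$, almost surely*
$$\mathbb E\big[\,|\Phi(x+iy)|\ \big|\ T\,\big]\le C\epsilon^{-N_2}e^{-\rho^+(x)+\sigma|x|}.$$

*Proof.* The variable $T$ is measurable for $\mathcal F=\bigvee_l\mathcal F_l$, so it suffices to condition on $\mathcal F$. By the Markov property, the paths on the intervals $I_l$ are independent given $\mathcal F$, and the $l$-th has its conditional law given $\mathcal F_l$.

Write $z=x+iy$. We have
$$|\Delta(z)|\le C\epsilon^{-\gamma}(1+|x|)^\gamma e^{-\rho^+(x)} .$$
It remains to bound the product over the jumps. Let $l_0\ge1$ be the least integer with $2^{-l_0}(1+|x|)\le\frac12$.

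*The intervals with $l\ge l_0$.* For $t_j\in I_l$, the number $t_j\langle\beta_j,z\rangle$ lies in a fixed compact convex subset of the strip $|\operatorname{Im}u|<\pi$, and it is $O(2^{l_0-l})$. So $|g(t_j\langle\beta_j,z\rangle)|\le\exp(C2^{l_0-l})$. Let $n_l$ be the number of jumps in $I_l$. Jensen's inequality and Lemma 3.2 give
$$\mathbb E\big[e^{C2^{l_0-l}n_l}\mid\mathcal F_l\big]\le\mathbb E\big[e^{Cn_l}\mid\mathcal F_l\big]^{2^{l_0-l}}\le (C')^{2^{l_0-l}}.$$
The product of these bounds over $l\ge l_0$ is a constant.

*The intervals with $l<l_0$.* For real $a,b$ with $|b|<\pi$, we have $|g(a+ib)|\le C/(\pi-|b|)+C\max(a,0)$. Hence
$$|g(t_j\langle\beta_j,z\rangle)|\le\frac C{1-t_j+\epsilon}+Ct_j\max(\langle\beta_j,x\rangle,0).$$
Call the $j$-th jump *large* if $\langle\beta_j,x\rangle>0$. A large jump strictly decreases $\langle w\rho,x\rangle$, because
$$\langle w_j\rho,x\rangle=\langle w_{j-1}\rho,x\rangle-\frac{2\langle\rho,\alpha_j\rangle}{|\alpha_j|^2}\langle\beta_j,x\rangle .$$
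So there are never $|W|$ consecutive large jumps. If $r_1$ of the jumps in $(2^{-l_0},1)$ are large and $r_2$ are not, then $r_1\le|W|(r_2+1)$.

For $0<\theta\le1$ it follows that $1\le\theta^{r_1-|W|(r_2+1)}$. Attach a factor $\theta$ to each large jump and a factor $\theta^{-|W|}$ to each other jump. With both products taken over the jumps in $(2^{-l_0},1)$, we get
$$\prod|g(t_j\langle\beta_j,z\rangle)|\le\theta^{-|W|}\prod\Big(\frac{C_\theta}{1-t_j+\epsilon}+C\theta t_j|x|\Big).$$
Here and below, constants without a subscript do not depend on $\theta$. Apply Lemma 3.2 on each interval:

* On $I_0$, use $M=C_\theta(1+|x|)/\epsilon$ and $\Lambda\le C_\theta\log(2/\epsilon)+C\theta|x|$.
* On $I_l$ with $1\le l<l_0$, use $M=C_\theta(1+|x|)$ and $\Lambda\le C_\theta+C\theta2^{-l}|x|$.

The product of the resulting bounds is at most
$$\epsilon^{-C_\theta}\big(C_\theta(1+|x|)\big)^{\ell l_0}e^{C\theta|x|}.$$
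Choose $\theta$ with $C\theta\le\sigma/2$. Since $l_0=O(\log(2+|x|))$, the middle factor grows subexponentially in $|x|$. So does the factor $(1+|x|)^\gamma$ from $\Delta$. The proposition follows. ∎

## 4. The upper bound and an averaged lower bound

Let $\lambda=\xi+i\tau$ be as in Theorem 1. Constants now depend only on $G$ and $\delta$.

Define $\Phi_T(z)=\mathbb E[\Phi(z)\mid T]$ using a regular conditional distribution. By (3.1), for almost every $T$ this function is holomorphic on $\mathcal T$, and $\Phi_T(0)=1$. For almost every $T$, it obeys the bound of Proposition 3.3 on a countable dense set of pairs $(z,\epsilon)$, hence everywhere by continuity.

Choose $\sigma>0$ with $\sigma|x|\le\frac\delta2\rho^+(x)$ for all $x$. Since $T\tau\in(1-\delta)P_\rho$,
$$\big|e^{-\langle T\tau,z\rangle}\Phi_T(z)\big|\le C\epsilon^{-N_2}e^{-\delta\rho^+(x)/2}\qquad\big(z=x+iy,\ y\in(1-\epsilon)\overline{2\Omega}\big).\tag{4.1}$$
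In particular, Lemma 3.1 gives
$$|\varphi_\lambda(x)|\le Ce^{-\delta\rho^+(x)/2}.\tag{4.2}$$

Set
$$h_T(\eta)=(2\pi)^{-n}\int_{\mathfrak a}e^{-\langle T\tau,x\rangle}\Phi_T(x)e^{-i\langle\eta,x\rangle}dx .$$
Choose $y_0\in\overline{2\Omega}$ with $\langle\eta,y_0\rangle=\|\eta\|$, and put $\epsilon=(1+\|\eta\|)^{-1}$. By (4.1) we may shift the contour to $\mathfrak a-i(1-\epsilon)y_0$. This shift and Fourier inversion give
$$|h_T(\eta)|\le C(1+\|\eta\|)^{N_2}e^{-\|\eta\|},\qquad\int_{\mathfrak a}h_T(\eta)\,d\eta=1.\tag{4.3}$$
By Lemma 3.1 and Fubini's theorem,
$$m(\lambda,\nu)=\mathbb E\big[h_T(\nu-T\xi)\big].\tag{4.4}$$

*Proof of Theorem 1(a).* Integrability follows from (4.2). Since $T\xi\in P_\xi$, we have $\|\nu-T\xi\|\ge d$. For an integer $j\ge0$, consider the event
$$d+j\le\|\nu-T\xi\|<d+j+1 .$$
On it, $\|T\xi-\nu_*\|\le2d+j+1$. By Lemma 3.1 and (2.3), its probability is at most $C(1+d+j)^{N_0}V_\xi(\nu_*)$. So (4.3) and (4.4) give
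$$|m(\lambda,\nu)|\le CV_\xi(\nu_*)\sum_{j\ge0}(1+d+j)^{N_0+N_2}e^{-d-j}\le C(1+d)^{N_0+N_2}e^{-d}V_\xi(\nu_*).$$
The last assertion follows from $d\ge\|\nu\|-\|\xi\|$ and Fourier inversion. ∎

**Lemma 4.1.** *There is $R=R(G,\delta)$ such that, for all $\nu\in P_\xi$,*
$$\int_{B(\nu,2R)}|m(\lambda,\eta)|\,d\eta\ge\tfrac12V_\xi(\nu).$$

*Proof.* Let $R\ge1$. Take a $(1/R)$-Lipschitz function $\chi:\mathfrak a\to[0,1]$ that equals $1$ on $B(\nu,R)$ and vanishes outside $B(\nu,2R)$. By (4.3) and (4.4),
$$\int m(\lambda,\eta)\chi(\eta)\,d\eta-\mathbb E\,\chi(T\xi)=\int\mathbb E\big[h_T(\eta)\big(\chi(T\xi+\eta)-\chi(T\xi)\big)\big]d\eta .$$
The difference $\chi(T\xi+\eta)-\chi(T\xi)$ has modulus at most $|\eta|/R$. It vanishes unless $T\xi\in B(\nu,2R+|\eta|)$. By (2.3), this event has probability at most $C(2+|\eta|)^{N_0}D_\xi(B(\nu,R))$.

By (4.3), the right-hand side therefore has modulus at most $C_3R^{-1}D_\xi(B(\nu,R))$, with $C_3$ independent of $R$. On the other hand,
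$$\mathbb E\,\chi(T\xi)\ge D_\xi(B(\nu,R))\ge V_\xi(\nu).$$
Take $R=\max(1,2C_3)$. ∎

## 5. A Harnack inequality and the lower bound

Restriction to subgroups containing $A$ is also the method used for positivity in [BLYZ]. Here we restrict along one root at a time and compare different frequencies.

**Proposition 5.1.** *Let $\psi$ be a continuous, $K$-bi-invariant, positive definite function on $G$, with $\psi(\exp x)=O(e^{-a|x|})$ for some $a>0$. Let $m_\psi\ge0$ be its Bochner density. Then, with $c=c(G,a)>0$,*
$$m_\psi(\nu+\eta)\ge c\,(1+\|\eta\|)^{-n}e^{-\|\eta\|}\,m_\psi(\nu)\qquad(\nu,\eta\in\mathfrak a).$$

*Proof.* **Step 1: $SL_2(\mathbb R)$.** Its positive definite spherical functions $\phi_z$ are indexed by $z\in\mathcal Z=[0,\infty)\cup i(0,\frac12]$. They are even in $z$, and their values at $\operatorname{diag}(e^{t/2},e^{-t/2})$ are
$$\phi_z(t)=\frac2\pi\int_{\mathbb R}(2\cosh(u-t))^{-1/2-iz}(2\cosh u)^{-1/2+iz}\,du .$$
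For real $z$, this gives $|\phi_z(t)|\le C(1+|t|)e^{-|t|/2}$. For $0<\theta\le\frac12$, the inequality $\cosh(u-t)\le e^{|t|}\cosh u$ gives
$$\phi_{i\theta}(t)\ge e^{-(1/2-\theta)|t|}.\tag{5.1}$$
For $z\ne i/2$, the beta integral gives, as in [KKS, §6],
$$\phi_z(t)=\int_{\mathbb R} b_z(s)e^{ist}ds,\qquad b_z(s)=c_z\prod_{\pm,\pm}\Gamma\Big(\frac14\pm\frac{iz}2\pm\frac{is}2\Big),\qquad c_z>0 .$$
By Stirling's formula, uniformly for real $z$,
$$b_z(s)/c_z\asymp\prod_\pm(1+|s\pm z|)^{-1/2}e^{-\pi|s\pm z|/2}.$$
For $z=i\theta$ with $0<\theta\le\frac12-a'$, where $a'>0$, it gives $b_z(s)/c_z\asymp(1+|s|)^{-1}e^{-\pi|s|}$, with constants depending only on $a'$. In both cases,
$$b_z(s+t)\ge c(a')\,(1+|t|)^{-1}e^{-\pi|t|}\,b_z(s)\qquad(s,t\in\mathbb R).\tag{5.2}$$

**Step 2: one root direction.** Let $\alpha\in\Sigma$. A root vector for $\alpha$ gives a homomorphism $SL_2(\mathbb R)\to G$ that maps $SO(2)$ into $K$ and $\operatorname{diag}(e^{t/2},e^{-t/2})$ to $\exp(t\alpha/|\alpha|^2)$. Its image commutes with $\exp(\alpha^\perp)$.

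Apply the Bochner–Godement theorem to the Gelfand pair $(SL_2(\mathbb R)\times\alpha^\perp,SO(2))$. It gives a finite positive measure $\varsigma$ on $\mathcal Z\times\alpha^\perp$ with
$$\psi\big(\exp(t\alpha/|\alpha|^2+x')\big)=\int\phi_z(t)e^{i\langle\zeta,x'\rangle}\,d\varsigma(z,\zeta)\qquad(t\in\mathbb R,\ x'\in\alpha^\perp).$$

Put $a'=\min(a/|\alpha|,\frac14)$ and set $x'=0$. The left-hand side and the contribution of real $z$ are both $O(e^{-a'|t|})$. By (5.1), $\varsigma$ therefore gives no mass to the parameters $z=i\theta$ with $\theta>\frac12-a'$.

By uniqueness of Fourier transforms, $m_\psi(\nu)d\nu$ is the image of $b_z(s)\,ds\,d\varsigma(z,\zeta)$ under $(s,z,\zeta)\mapsto s\alpha+\zeta$. So (5.2) gives
$$m_\psi(\nu+t\alpha)\ge c(1+|t|)^{-1}e^{-\pi|t|}m_\psi(\nu).\tag{5.3}$$
This holds first as an inequality of measures in $\nu$, and then pointwise because $m_\psi$ is continuous.

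**Step 3.** Apply Carathéodory's theorem to a facet of $\operatorname{conv}\Sigma$. It lets us write $\eta=\sum_{j=1}^nt_j\alpha_j$ with $\alpha_j\in\Sigma$ and $\pi\sum|t_j|=\|\eta\|$. Now apply (5.3) $n$ times. ∎

*Proof of Theorem 1(b).* By (4.2), Proposition 5.1 applies to $\varphi_\lambda$ with constants depending only on $G$ and $\delta$. With $R$ from Lemma 4.1, it gives
$$0\le m(\lambda,\eta)\le C\,m(\lambda,\nu_*)\qquad(\eta\in B(\nu_*,2R)).$$
Lemma 4.1 then gives $m(\lambda,\nu_*)\ge cV_\xi(\nu_*)$. Apply Proposition 5.1 once more, to pass from $\nu_*$ to $\nu$. ∎

*Proof of Theorem 3.* By the Bochner–Godement theorem, $\psi=\int\varphi\,d\varsigma(\varphi)$ for a nonzero finite positive measure $\varsigma$ on the positive definite spherical functions. Each such $\varphi$ is a product of positive definite spherical functions of the noncompact simple factors of $G$. By (F) and (4.2), each factor either equals $1$ or decays exponentially.

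For a set $S$ of noncompact simple factors, let $\mathfrak a_S$ be the corresponding part of $\mathfrak a$. By countable additivity, there are $S$ and $a>0$ such that the following set has positive $\varsigma$-measure: the $\varphi$ that are trivial on the factors outside $S$ and satisfy $|\varphi(x)|\le a^{-1}e^{-a|x|}$ on $\mathfrak a_S$.

Let $\psi_1$ be the integral of $\varphi$ over this set. Then $\psi_1\ne0$, and $\psi-\psi_1$ is positive definite. The Bochner measure $\mu_1$ of $\psi_1|_A$ is carried by $\mathfrak a_S$. By Proposition 5.1, applied to the product of the factors in $S$, it has a continuous, strictly positive density on $\mathfrak a_S$. (If $S$ is empty, it is a point mass.)

Let $p:\mathfrak a\to\widehat{A'}$ be restriction of characters. It is surjective, so $\widehat{A'}$ is connected. The Bochner measure of $\psi|_{A'}$ dominates $p_*\mu_1$. It also has a continuous density, namely the Fourier transform of $\psi|_{A'}$. Hence the subgroup $p(\mathfrak a_S)$ has positive Haar measure. By Steinhaus's theorem it is open, so it equals $\widehat{A'}$.

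Thus $\widehat{A'}$ is a quotient of $\mathfrak a_S$. The density of $p_*\mu_1$ is obtained by integrating a continuous, strictly positive function over the fibres, so it is locally bounded below by a positive constant. The same then holds for the Fourier transform of $\psi|_{A'}$, almost everywhere and hence, by continuity, everywhere. ∎

## 6. Complements

**Sharpness.** For $SL_2(\mathbb R)^n$ and $\lambda=0$, Step 1 above gives $m\asymp\prod_j(1+|s_j|)^{-1}e^{-\pi|s_j|}$. So the exponent $-n$ in Theorem 1(b) cannot be improved in general. For $SO_0(p,1)$, the same beta integral gives
$$m(0,s\alpha)=c\,\big|\Gamma\big(\tfrac{p-1}4+\tfrac{is}2\big)\big|^4\asymp(1+|s|)^{p-3}e^{-\pi|s|}.$$
So a positive power of $1+d$ is needed in Theorem 1(a) in general. I do not determine the exact power of $d$ for each group and direction.

The open strip is also maximal. It is classical that $\varphi_{i\tau}$ does not vanish at infinity when $\tau$ is not interior to $P_\rho$. It then has no integrable Bochner density.

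**The orbit formula in every rank.** Formulas (5.1) and (5.2) of [KKS], proved there in rank one, hold in every rank whenever $\tau=\operatorname{Im}\lambda$ is interior to $P_\rho$. (Their parameter is our $i\lambda$.)

To see this, take smooth vectors $f,g$ in dual principal series. Let $f^\flat,g^\flat$ be the twisted functions on $A\times(A\backslash V')$ that are denoted $f_\lambda,g_{\lambda'}$ in [KKS, §4]. The matrix coefficient is
$$c_{f,g}(a)=\int_{A\backslash V'}\int_A\big(f^\flat(a^{-1}t,\omega),g^\flat(t,\omega)\big)\,dt\,d\omega .$$
Smooth vectors are bounded in the compact picture. Their pointwise norms are therefore dominated by multiples of the $K$-fixed vectors attached to the absolute values of the inducing characters. Tonelli's theorem and (4.2) give
$$\int_{A\backslash V'}\|f^\flat(\cdot,\omega)\|_{L^1(A)}\|g^\flat(\cdot,\omega)\|_{L^1(A)}\,d\omega\le C\int_{\mathfrak a}\varphi_{i\tau}(x)\,dx<\infty .$$
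By Fubini's theorem, the Fourier transform of $c_{f,g}$ may be computed orbit by orbit, which is their formula (5.2). The same argument applies to all $\mathfrak a$-derivatives of $f$, so this transform is rapidly decreasing. Fourier inversion gives their formula (5.1).
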